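\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the Harnack inequality for degenerate/singular
fully non-linear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.} We give a short proof of the Harnack
inequality for viscosity solutions of equations which are elliptic
only where the gradient is large, with a drift in $L^q$, $q>n$, and a
source in $L^n$. A power of the solution is touched by cones whose
vertices are held fixed and whose slopes vary. One application of the
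area formula then bounds the measure of a super-level set by that of
the layer just below it. No Vitali or Calder\'on-Zygmund covering, no
doubling lemma and no regularization of the solution are needed. The
same contact lemma gives the local maximum principle and the
Alexandroff-Bakelman-Pucci estimate.
\end{quote}

\section{Introduction}

Imbert \cite{imbert} stated an Alexandroff-Bakelman-Pucci (ABP)
estimate and a Harnack inequality for viscosity solutions of
\begin{equation}\label{eq:main}
F(x,u,Du,D^2u)=0 ,\qquad x\in\Omega\subset\R^n ,
\end{equation}
under conditions on $F$ which only concern gradients above a threshold
$M_F\ge0$. For the Harnack inequality, these conditions read
\begin{align}
\label{super}
\left.\begin{array}{r}|p|\ge M_F\\ F(x,r,p,X)\ge0\end{array}\right\}
&\Rightarrow \Mp(X)+\sigma(x)|p|+\gamma_F r+f(x)\ge0,\\
\label{sub}
\left.\begin{array}{r}|p|\ge M_F\\ F(x,r,p,X)\le0\end{array}\right\}
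&\Rightarrow \Mm(X)-\sigma(x)|p|+\gamma_F r-f(x)\le0 .
\end{align}
Here $\mathcal M^\pm$ are the Pucci operators with constants
$0<\lambda_F\le\Lambda_F$, $\gamma_F\ge0$, and $\sigma$, $f$ are
continuous functions, measured in $L^q$ ($n<q<\infty$) and in $L^n$
respectively. Passing to absolute values, we may suppose
$\sigma,f\ge0$. The purpose of this paper is to prove both results, in
the generality of \cite{imbert}, by a short and direct argument.

\paragraph{Known results.}
The uniformly elliptic theory is due to Krylov and Safonov \cite{ks};
see \cite{cc} for viscosity solutions. Delarue \cite{delarue} treated
degenerate quasi-linear equations by probabilistic methods.

The proof of the weak Harnack inequality in \cite{imbert} has a gap,
in its Lemma~7. This was pointed out by Imbert and Silvestre
\cite{is}, who proved the Harnack inequality for bounded $\sigma$ and
$f$ and indicated that $f\in L^n$ can be allowed. They obtain a measure
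estimate by sliding cusps under a regularization of the solution, and
a doubling property from a barrier. They rescale both to every ball
and combine them through the growing ink-spots lemma. A further
rescaling argument leads from the resulting $L^\eps$ estimate to the
Harnack inequality. The recent paper of Phan \cite{phan} follows this
scheme too. Mooney \cite{mooney15} allowed unbounded drifts for
$W^{2,n}$ solutions of linear equations, including the critical case
$\sigma\in L^n$, which is considered neither in \cite{imbert} nor here.
He proves the doubling property by a second contact argument and then
appeals to the covering argument of \cite{is}.

For uniformly elliptic equations without lower order terms, Mooney
\cite{mooney19} found a proof with no covering lemma; Sen \cite{sen}
has a parabolic counterpart. The proof in \cite{mooney19} shows that a
super-solution has tangent paraboloids at most points. This is not
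available under \eqref{super}, which says nothing about functions with
Lipschitz constant less than $M_F$.

\paragraph{Main results.}
We prove the ABP estimate (Theorem~\ref{thm:abp}), the weak Harnack
inequality (Theorem~\ref{thm:whi}), the local maximum principle
(Theorem~\ref{thm:lmp}) and the Harnack inequality
(Corollary~\ref{cor:hi}).

The main idea is the following. Let $u\ge1$ be a super-solution and
$w=u^{1/\beta}$, with $\beta=1+n\Lambda_F/\lambda_F$. For each point
$y$ with $w(y)>\ell$, consider the cone $\ell-\kappa|x-y|$. We keep its
vertex fixed and decrease $\kappa$ until the cone touches $w$. If
$\ell$ is large and $w$ is small somewhere, then $\kappa$ is large, so
the equation holds at the contact point. Up to lower order terms, it
says at once that $w>\ell/2$ there and that the map from contact points
to vertices has bounded Jacobian. Hence, ignoring localization,
\begin{equation}\label{eq:idea}
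|\{w>\ell\}|\le C\,|\{\ell/2<w\le\ell\}| .
\end{equation}
The exact statement is Lemma~\ref{lem:layer}. An inequality like
\eqref{eq:idea} is usually the joint outcome of the measure estimate,
the doubling property and the covering lemma. Here each cone finds its
own scale, and all scales are handled by a single change of variables.

\paragraph{Additional comments.}
Several ingredients are borrowed. Estimating the Jacobian of the map
from contact points to vertices goes back to Cabr\'e \cite{cabre} and
Savin \cite{savin}. Singular test functions with vertices in a
super-level set come from \cite{is}, where their shape is fixed and
their height varies. The plan of finding contact points in the next
layer, so as to avoid coverings, is that of \cite{mooney19}. The choice
of $\beta$ reflects the classical computation for radial barriers, and
the summation over layers is De Giorgi's \cite{degiorgi}. The proof of
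Lemma~\ref{lem:contact} uses standard devices of optimal transport
\cite{cms,villani}, together with the inversion of Hessians under
duality, as in \cite{all}. The weight in the proof of
Theorem~\ref{thm:abp} and the power of a cut-off function in that of
Theorem~\ref{thm:lmp} are adapted from \cite[Theorems~9.1 and
9.20]{gt}. What we believe to be new is the use of cones with fixed
vertex and free slope, and the resulting direct proof of
\eqref{eq:idea}.

\paragraph{Organization of the article.}
Section~\ref{sec:prelim} contains the contact lemma and its version
for cones. The ABP estimate is obtained in Section~\ref{sec:abp}; it is
not used afterwards. The Harnack inequality and its two halves are
stated in Section~\ref{sec:harnack}, and the halves are proved,
independently of each other, in Section~\ref{sec:proofs}.

\paragraph{Notation.}
We write $B_r(x)$ for the open ball of radius $r$ and $Q_r(x)$ for the
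open cube of side $r$ centered at $x$, and we omit $x$ when it is $0$.
Universal constants depend only on $n,\lambda_F,\Lambda_F$. The norms
of $\sigma$ and $f$ in the statements are supposed finite.

A pair $(p,X)$, with $X$ symmetric, belongs to $D^{2,-}u(x)$ if
\[
u(x+\xi)\ge u(x)+p\cdot\xi+\tfrac12X\xi\cdot\xi+o(|\xi|^2),
\]
and $D^{2,+}u=-D^{2,-}(-u)$. These jets obey the usual rules of calculus
under composition with a smooth increasing function and multiplication
by a smooth positive function. A super-solution of \eqref{eq:main} is a
lower semi-continuous (lsc) function such that $F(x,u(x),p,X)\ge0$ on
$D^{2,-}u(x)$. A sub-solution is an upper semi-continuous (usc)
function such that $F(x,u(x),p,X)\le0$ on $D^{2,+}u(x)$. A solution is
both. We only use these inequalities for $|p|>M_F$, so that conventions
at $p=0$ for singular equations play no role.

\section{Preliminaries}\label{sec:prelim}

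\paragraph{Pucci operators.}
We keep the sign convention of \cite{imbert}:
\[
\Mp(X)=\sup_{\lambda_FI\le a\le\Lambda_FI}\big(-\tr(aX)\big),\qquad
\Mm(X)=-\Mp(-X).
\]
Both operators are positively homogeneous. If $H\ge0$, then
$\Mp(X+H)\le\Mp(X)-\lambda_F\tr H$. In particular they are
non-increasing, and for $H\ge0$ and $s\ge0$,
\begin{equation}\label{eq:pucci}
-\Mp(H-sI)=\Mm(sI-H)\ge\lambda_F\tr H-n\Lambda_Fs .
\end{equation}

\paragraph{Facts from real analysis.}
Besides Rademacher's theorem, we rely on two classical results. Say
that $T:E\to\R^n$ is \emph{differentiable along} $E\subset\R^n$ if for
each $y\in E$ there is a matrix $DT(y)$ such that
$T(y')=T(y)+DT(y)(y'-y)+o(|y'-y|)$ as $y'\to y$ in $E$.

\emph{Alexandroff's theorem} \cite[Theorem~14.25]{villani}. Let $V$ be
locally semi-concave in an open set $Y$. There is a Borel set
$Y_0\subset Y$ of full measure such that $V$ has a second order Taylor
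expansion at each point of $Y_0$, and $DV$ is differentiable along
$Y_0$, its derivative being the Hessian $D^2V$ of this expansion.

\emph{The area formula} \cite[3.1.8 and 3.2.5]{federer}. If $T$ is
differentiable along a Borel set $E$ and $h\ge0$ is a Borel function,
then
\[
\int_Eh(T(y))\,|\det DT(y)|\,dy=\int_{\R^n}h(x)\,\#\{y\in E:T(y)=x\}\,dx .
\]

\paragraph{A contact lemma.}
Let $K\subset\R^n$ be compact and $Y\subset\R^n$ be open. Let
$W:\R^n\to\R\cup\{+\infty\}$ be lsc, finite somewhere, and equal to
$+\infty$ outside $K$. We consider two cases:
\[
c(x,y)=-x\cdot y,\qquad\text{or}\qquad
c(x,y)=\ln|x-y|\ \text{ and }\ Y\cap K=\emptyset .
\]
In both of them the matrix $S=D^2_{xy}c$ is symmetric and invertible,
with $|\det S|=1$ and $|\det S|=|x-y|^{-2n}$ respectively, and
$y\mapsto D_xc(x,y)$ is one-to-one.

\begin{lem}[Contact lemma]\label{lem:contact}
Let $\theta:Y\to[0,\infty)$ and $h:\R^n\to[0,\infty)$ be Borel
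functions. Suppose that
\[
\theta(y)\det A\le h(x)\,|\det S(x,y)|
\]
whenever $y\in Y$, $x$ minimizes $W+c(\cdot,y)$ over $K$, $A\ge0$ and
$(0,A)\in D^{2,-}(W+c(\cdot,y))(x)$. Then
$\int_Y\theta\le\int_{\R^n}h$.
\end{lem}

\begin{proof}
The function $V(y)=\min_K(W+c(\cdot,y))$ is locally semi-concave in
$Y$, because $D^2_{yy}c$ is locally bounded, uniformly in $x\in K$. Let
$Y_0$ be given by Alexandroff's theorem, let $y\in Y_0$, and let $x$ be
a minimizer. Since $c(x,\cdot)-V$ is minimal at $y$,
\[
DV(y)=D_yc(x,y),\qquad P:=D^2_{yy}c(x,y)-D^2V(y)\ge0 .
\]
The first relation gives $x=T(y)$, where $T=-DV$ in the first case and
$T=y-DV/|DV|^2$ in the second. Thus $T$ is differentiable along $Y_0$,
and the chain rule yields $S\,DT=-P$.

For small $\xi,\eta$ we have
$W(x+\xi)\ge V(y+\eta)-c(x+\xi,y+\eta)$. Expanding the right hand side,
\[
W(x+\xi)+c(x+\xi,y)\ge V(y)-S\xi\cdot\eta-\tfrac12P\eta\cdot\eta
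+o(|\xi|^2+|\eta|^2).
\]
For $\eps>0$, the choice $\eta=-(P+\eps I)^{-1}S\xi$ shows that the
hypothesis applies to $A=S(P+\eps I)^{-1}S$. Hence
$\theta(y)\le h(x)\det(P+\eps I)/|\det S|$ and, letting $\eps\to0$,
\begin{equation}\label{eq:jac}
\theta(y)\le h(T(y))\,|\det DT(y)|\qquad\text{for }y\in Y_0 .
\end{equation}

Let now $E\subset Y_0$ be compact and non-empty. The function
$\widetilde W=\max_{y\in E}(V(y)-c(\cdot,y))$ is Lipschitz near $K$,
and $\widetilde W\le W$. If $x=T(y)$ with $y\in E$, then
$\widetilde W+c(\cdot,y)\ge V(y)$, with equality at $x$. If moreover
$\widetilde W$ is differentiable at $x$, then
$D_xc(x,y)=-D\widetilde W(x)$, and this determines $y$. So almost every
$x$ has at most one preimage in $E$. By \eqref{eq:jac} and the area
formula, $\int_E\theta\le\int h$. We conclude by taking the supremum
over $E$.
\end{proof}

\paragraph{Touching with cones.}
Let $v:\R^n\to[0,\infty)$ be usc, compactly supported and not
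identically zero, and let $Y$ be an open set on which $v=0$. Given
$y\in Y$, a \emph{contact point} for $y$ is a point $x$ maximizing
$v(z)/|z-y|$ over $z\ne y$. We then write
\[
R=|x-y|,\qquad e=\frac{x-y}R,\qquad \kappa=\frac{v(x)}R>0 ,
\]
so that the cone $\kappa|\cdot-y|$ touches $v$ from above at $x$.

\begin{lem}[Cones]\label{lem:cones}
Let $h:\R^n\to[0,\infty)$ be a Borel function. Suppose that
$\tr H\le h(x)$ whenever $x$ is a contact point for some $y\in Y$ and
\begin{equation}\label{eq:jet}
H\ge0,\qquad \Big(\kappa e,\ \frac\kappa R(I-H)\Big)\in D^{2,+}v(x).
\end{equation}
Then $|Y|\le\int(h/n)^n$.
\end{lem}

\begin{proof}
Take $K=\operatorname{supp}v$, $W=-\ln v$, $c=\ln|x-y|$ and $\theta=1$.
The minimizers of $W+c(\cdot,y)$ are the contact points for $y$. If $A$
is as in Lemma~\ref{lem:contact}, then
\begin{align*}
v(x+\xi)&\le\kappa\,|x+\xi-y|\,\big(1-\tfrac12A\xi\cdot\xi+o(|\xi|^2)\big)\\
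&\le v(x)+\kappa e\cdot\xi+\frac\kappa{2R}(I-R^2A)\xi\cdot\xi+o(|\xi|^2).
\end{align*}
So $H=R^2A$ satisfies \eqref{eq:jet}, and
$\det A/|\det S|=\det H\le(h(x)/n)^n$ by the arithmetic-geometric mean
inequality. Lemma~\ref{lem:contact} gives the result.
\end{proof}

\begin{rem}
For smooth $v$, the computation behind Lemma~\ref{lem:cones} takes one
line. The vertex is $y=x-v\,Dv/|Dv|^2$, and
$D_xy=(I-2e\otimes e)(I-e\otimes e-\frac R\kappa D^2v)$ is the product
of a reflection and a non-negative matrix. Lemma~\ref{lem:contact}
serves to carry this over to semi-continuous functions.
\end{rem}

\section{An ABP estimate}\label{sec:abp}

In this section \eqref{super} is replaced by
\begin{equation}\label{strict}
\left.\begin{array}{r}X\ge0,\quad |p|\ge M_F\\ F(x,r,p,X)\ge0\end{array}\right\}
\Rightarrow\lambda_F\tr X\le\sigma(x)|p|+g(x,r),
\end{equation}
where $\sigma\ge0$ and $g$ are continuous.

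\begin{thm}[ABP estimate]\label{thm:abp}
Let $F$ be non-decreasing in $r$ and satisfy \eqref{strict}. Let $u$ be
lsc in $\overline{B_d}$ and a super-solution of \eqref{eq:main} in
$B_d$. Set $M_\partial=\sup_{\partial B_d}u^-$ and
$f=g(\cdot,-M_\partial)$. Let $\Gamma(u)$ be the convex envelope in
$B_{2d}$ of $\min(u+M_\partial,0)$ extended by $0$, and let
$\mathcal C=B_d\cap\{u+M_\partial=\Gamma(u)\}$. Then
\[
\sup_{B_d}u^-\le M_\partial+Cd\,\big(M_F+\|f^+\|_{L^n(\mathcal C)}\big),
\]
where $C$ depends only on $n$, $\lambda_F$ and $\|\sigma\|_{L^n(B_d)}$.
\end{thm}

\begin{proof}
Let $M=\sup_{B_d}u^--M_\partial$ and
$k>M_F+\|f^+\|_{L^n(\mathcal C)}$. It suffices to bound $M/(3dk)$, and
we may suppose that this ratio exceeds $1$. We use
Lemma~\ref{lem:contact} with $c=-x\cdot y$, $W=u+M_\partial$ on
$K=\overline{B_d}$, and
\[
Y=\{k<|y|<M/(3d)\},\qquad\theta(y)=|y|^{-n}.
\]
Let $y,x,A$ be as in that lemma. The affine function
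$L(z)=W(x)+y\cdot(z-x)$ lies below $W$, whose minimum is $-M$. Hence
$L\le-M+3d|y|<0$ in $B_{2d}$, and so $L\le\Gamma(u)$. As
$W(x)=L(x)<0$ and $W\ge0$ on $\partial B_d$, we get $x\in\mathcal C$
and $u(x)<-M_\partial$. Since $(y,A)\in D^{2,-}u(x)$, monotonicity in
$r$ gives $F(x,-M_\partial,y,A)\ge0$. By \eqref{strict},
\[
|y|^{-n}\det A\le\Big(\frac{\tr A}{n|y|}\Big)^n
\le\Big(\frac{\sigma(x)+f^+(x)/k}{n\lambda_F}\Big)^n\mathbf 1_{\mathcal C}(x).
\]
Lemma~\ref{lem:contact} now yields the desired bound:
\[
n|B_1|\ln\frac M{3dk}\le
\Big(\frac{\|\sigma\|_{L^n(B_d)}+1}{n\lambda_F}\Big)^n.\qedhere
\]
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

In the following statements, $C$ depends only on $n$, $q$, $\lambda_F$,
$\Lambda_F$, $\gamma_F$ and $\|\sigma\|_{L^q(Q_1)}$, and also on $p_1$
in Theorem~\ref{thm:lmp}. We set
\[
k_0=\max\big(M_F,\|f\|_{L^n(Q_1)}\big).
\]

\begin{thm}[Weak Harnack inequality]\label{thm:whi}
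There is a universal $p_0>0$ with the following property. If $F$
satisfies \eqref{super} and $u\ge0$ is a super-solution of
\eqref{eq:main} in $Q_1$, then
\[
\|u\|_{L^{p_0}(Q_{3/4})}\le C\Big(\inf_{Q_{3/4}}u+k_0\Big).
\]
\end{thm}

\begin{thm}[Local maximum principle]\label{thm:lmp}
If $F$ satisfies \eqref{sub} and $u$ is a sub-solution of
\eqref{eq:main} in $Q_1$, then for all $p_1>0$ and $x_0\in Q_{1/2}$,
\[
u(x_0)\le C\big(\|u^+\|_{L^{p_1}(B_{1/8}(x_0))}+k_0\big).
\]
\end{thm}

These statements contain Theorems~2 and 3 of \cite{imbert}; for the
latter, note that $B_{1/8}(x_0)\subset Q_{1/2}$ if $x_0\in Q_{1/4}$.
For $x_0\in Q_{1/2}$ we have $B_{1/8}(x_0)\subset Q_{3/4}$. So
Theorem~\ref{thm:lmp} with $p_1=p_0$, followed by
Theorem~\ref{thm:whi}, gives the main result.

\begin{cor}[Harnack inequality]\label{cor:hi}
If $F$ satisfies \eqref{super} and \eqref{sub}, and $u\ge0$ is a
solution of \eqref{eq:main} in $Q_1$, then
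\[
\sup_{Q_{1/2}}u\le C\Big(\inf_{Q_{1/2}}u
+\max\big(M_F,\|f\|_{L^n(Q_1)}\big)\Big).
\]
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the weak Harnack inequality}

We normalize $u$ in Step~1 and prove the precise form of
\eqref{eq:idea} in Step~2. We sum it over the levels in Step~3 and
return to $u$ in Step~4. A universal constant $\delta>0$ will be fixed
in Step~3.

\paragraph{Step 1.}
Let $k>k_0$, $x_0\in\overline{Q_{3/4}}$ and $0<t\le1/32$. For $x\in B_4$
set
\[
U(x)=1+\frac{u(x_0+tx)}{u(x_0)+k},\qquad
b(x)=\Big(t\sigma+t^2\gamma_F+\frac{t^2f}k\Big)(x_0+tx).
\]
If $(p,X)\in D^{2,-}U(x)$ and $|p|\ge1$, the corresponding gradient of
$u$ has norm at least $k>M_F$, so \eqref{super} gives
\begin{equation}\label{eq:U}
\Mp(X)+b\,(|p|+U)\ge0 .
\end{equation}
By H\"older's inequality,
\[
\|b\|_{L^n(B_4)}\le|B_{4t}|^{\frac1n-\frac1q}\|\sigma\|_{L^q(Q_1)}
+t^2\gamma_F|B_4|^{\frac1n}+t .
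\]
We fix $t$ so that the right hand side is at most $\delta$. It depends
only on $\delta$, $n$, $q$, $\gamma_F$ and $\|\sigma\|_{L^q(Q_1)}$.

Let $\beta=1+n\Lambda_F/\lambda_F$ and $w=U^{1/\beta}$. Then $w$ is lsc,
$w\ge1$ and $w(0)\le2$. If $(p,X)\in D^{2,-}w(x)$, then
\[
\beta w^{\beta-1}\Big(p,\ X+\frac{\beta-1}w\,p\otimes p\Big)\in D^{2,-}U(x).
\]
Since $\beta w^{\beta-1}\ge1$ and $(\beta-1)\lambda_F=n\Lambda_F$, we
deduce from \eqref{eq:U} that
\begin{equation}\label{eq:w}
\Mp(X)+b\,(|p|+w)\ge n\Lambda_F\frac{|p|^2}w
\qquad\text{if }(p,X)\in D^{2,-}w(x),\ |p|\ge1 .
\end{equation}

\paragraph{Step 2.}
The next lemma is the heart of the proof.

\begin{lem}[A level set and the layer below it]\label{lem:layer}
Let $\ell\ge2$ and $s,\rho\in(0,1]$. Suppose that every ball
$B_\rho(y)$ with $y\in B_s$ contains a point where $w\le\ell/2$. Then
\[
|\{w>\ell\}\cap B_s|\le
C_1\,|\{\ell/2<w\le\ell\}\cap B_{s+2\rho}|+C_1\delta^n|B_\rho| ,
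\]
where $C_1$ is universal and independent of $\delta$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:cones} with $Y=\{w>\ell\}\cap B_s$ and with
$v=(\ell-w)^+$ in $\overline{B_3}$, $v=0$ elsewhere. Let $x$ be a
contact point for $y\in Y$. As $v\ge\ell/2$ somewhere in $B_\rho(y)$,
\[
\kappa\ge\frac\ell{2\rho}\ge1,\qquad\text{while}\qquad
0<\kappa R=\ell-w(x)<\ell .
\]
Therefore $R<2\rho$, $x\in B_{s+2\rho}\subset B_3$ and
$w(x)<\ell\le2\kappa$.

Let $H$ satisfy \eqref{eq:jet}. We have $w\ge\ell-v$ in $B_3$, with
equality at $x$, so $(-\kappa e,\frac\kappa R(H-I))\in D^{2,-}w(x)$. By
\eqref{eq:w} and \eqref{eq:pucci},
\[
\frac\kappa R\,(n\Lambda_F-\lambda_F\tr H)+3\kappa\,b(x)
\ge n\Lambda_F\frac{\kappa^2}{w(x)} .
\]
We multiply by $R/\kappa$ and use $\kappa R=\ell-w(x)$ to obtain
\[
\lambda_F\tr H\le n\Lambda_F\Big(2-\frac\ell{w(x)}\Big)+6\rho\,b(x).
\]
The term in parentheses is less than $1$, and it is non-positive unless
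$w(x)>\ell/2$. Thus Lemma~\ref{lem:cones} applies with
\[
h=\lambda_F^{-1}\big(n\Lambda_F\mathbf 1_{\{\ell/2<w\le\ell\}}
+6\rho\,b\big)\mathbf 1_{B_{s+2\rho}} ,
\]
and the result follows from $\|b\|_{L^n(B_4)}\le\delta$.
\end{proof}

\paragraph{Step 3.}
Choose an integer $N\ge1$ and $\delta>0$, both universal, such that
$C_1(3^n/N+\delta^n)<5^{-n}$. For $j\ge0$, set
\[
\rho_j=5^{-j},\quad s_j=\tfrac12+\tfrac52\rho_j,\quad
E_j=\{w>2^{1+jN}\}\cap B_{s_j}.
\]
Thus $s_0=3$, $s_1=1$ and $s_{j+1}+2\rho_j=s_j$. We show by induction
that
\begin{equation}\label{eq:ind}
|E_j|\le3^n|B_{\rho_j}|\qquad\text{and}\qquad
B_{\rho_j}(y)\not\subset E_j\ \text{ for all }y\in B_{s_{j+1}} .
\end{equation}
For $j=0$ this holds because $E_0\subset B_3$ and $0\notin E_0$.

Assume \eqref{eq:ind} for some $j$. Each ball in \eqref{eq:ind} lies in
$B_{s_j}$, so it contains a point where $w\le2^{1+jN}$. Hence
Lemma~\ref{lem:layer} applies with $s=s_{j+1}$, $\rho=\rho_j$ and each
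of the levels $\ell=2^{1+jN+i}$, $1\le i\le N$. The $N$ left hand sides
are at least $|E_{j+1}|$, and the $N$ layers are disjoint subsets of
$E_j$. Averaging these inequalities, we get
\[
|E_{j+1}|\le\frac{C_1}N|E_j|+C_1\delta^n|B_{\rho_j}|
<5^{-n}|B_{\rho_j}|=|B_{\rho_{j+1}}| .
\]
This implies both parts of \eqref{eq:ind} for $j+1$.

Since $w^{1/N}\le2^{j+1}$ in $B_{1/2}\setminus E_j$, we conclude that
\begin{equation}\label{eq:int}
\int_{B_{1/2}}w^{1/N}\le2|B_{1/2}|+\sum_{j\ge0}2^{j+2}|E_j|\le C_2
\end{equation}
for a universal constant $C_2$.

\paragraph{Step 4.}
Let $p_0=1/(N\beta)$. In terms of $u$, \eqref{eq:int} gives
\[
\|u\|_{L^{p_0}(B_{t/2}(x_0))}\le C\,(u(x_0)+k)
\qquad\text{for all }x_0\in\overline{Q_{3/4}} .
\]
Divide $\overline{Q_{3/4}}$ into equal closed cubes of diameter less
than $t/4$, their number depending only on $n$ and $t$. If two of them,
$Q$ and $Q'$, meet or coincide, then $Q'\subset B_{t/2}(x_0)$ for all
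$x_0\in Q$, whence
\[
|Q'|^{1/p_0}\inf_{Q'}u\le\|u\|_{L^{p_0}(Q')}\le C\big(\inf_Qu+k\big).
\]
Any two cubes are joined by a chain of neighbors, so
$\|u\|_{L^{p_0}(Q')}\le C(\inf_{Q_{3/4}}u+k)$ for every $Q'$. Summing
the $p_0$-th powers and letting $k\to k_0$ proves
Theorem~\ref{thm:whi}.\qed

\subsection{Proof of the local maximum principle}

We use cones again, now with vertices in the set where the sub-solution
is small.

\paragraph{Step 1.}
Write $B=B_{1/8}(x_0)$ and $B'=B_{1/16}(x_0)$. Let
$k>\|u^+\|_{L^{p_1}(B)}+k_0$ and $U=\eps u/k$, where $\eps\in(0,1)$.
Then $\int_B(U^+)^{p_1}\le\eps^{p_1}$. By \eqref{sub} and
$\gamma_F\ge0$,
\begin{equation}\label{eq:Usub}
\Mm(X)\le\sigma|p|+\eps f/k\qquad
\text{if }U(x)>0,\ (p,X)\in D^{2,+}U(x),\ |p|\ge1 .
\end{equation}
It suffices to prove that $U(x_0)\le2$ when $\eps$ is small enough,
depending only on the quantities allowed in the theorem. Below, $C$
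does not depend on $\eps$.

Fix a smooth function $\zeta\ge0$ which is a non-increasing function of
$|x-x_0|$, equals $1$ in $B'$, and is positive exactly in $B$. Define in
$B$
\[
\psi=\zeta^{-\alpha},\qquad\alpha=\frac{2nq}{p_1(q-n)} .
\]
Then $\psi\ge1$ and $|D\psi|+|D^2\psi|\le C\zeta^{-2}\psi$. Moreover,
\begin{equation}\label{eq:mono}
(x-y)\cdot D\psi(x)\ge0\qquad\text{for }x\in B,\ y\in B' .
\end{equation}
Indeed, $D\psi(x)$ is a non-negative multiple of $x-x_0$, and it
vanishes unless $|x-x_0|>|y-x_0|$.

\paragraph{Step 2.}
Suppose that $U(x_0)>2$. Let $v=(U/\psi-1)^+$ in $B$ and $v=0$
elsewhere. As $U$ is bounded from above in $\overline B$, the function
$v$ is usc with compact support in $B$. It vanishes on the open set
$Y=\{U<1\}\cap B'$, and $|Y|\ge|B'|-\eps^{p_1}$.

Let $x$ be a contact point for $y\in Y$, and let $H$ satisfy
\eqref{eq:jet}. We have $R\le1$, and $\kappa\ge1$ because $v(x_0)>1$.
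Thus $1+v(x)\le2\kappa$. Since $U\le\psi\,(1+v)$ in $B$, with equality
at $x$, we have $U(x)>0$ and $(p,X)\in D^{2,+}U(x)$, where
\begin{align*}
p&=\psi\kappa e+(1+v)D\psi,\\
X&=\frac{\psi\kappa}R(I-H)+\kappa\,(e\otimes D\psi+D\psi\otimes e)
+(1+v)D^2\psi\\
&\le\frac{\psi\kappa}R\,(C\zeta^{-2}I-H).
\end{align*}
By \eqref{eq:mono}, $|p|\ge p\cdot e\ge\psi\kappa\ge1$, so
\eqref{eq:Usub} applies. We also have $|p|\le C\zeta^{-2}\psi\kappa$.
Multiplying \eqref{eq:Usub} by $R/(\psi\kappa)\le1$ and using
\eqref{eq:pucci}, we find
\[
\tr H\le C\zeta^{-2}(1+\sigma)+C\eps f/k\qquad\text{at }x .
\]

Contact points lie in $\{v>0\}$, and on this set
$\zeta^{-2nq/(q-n)}=\psi^{p_1}<U^{p_1}$. Lemma~\ref{lem:cones} and
H\"older's inequality therefore give
\begin{align*}
|B'|-\eps^{p_1}\le|Y|
&\le C\int_{\{v>0\}}\zeta^{-2n}(1+\sigma)^n+C\eps^n\\
&\le C\,\|1+\sigma\|_{L^q(Q_1)}^n\,\eps^{p_1(1-n/q)}+C\eps^n .
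\end{align*}
This is impossible for small $\eps$. Hence $u(x_0)\le2k/\eps$, and
Theorem~\ref{thm:lmp} follows by letting $k$ decrease to
$\|u^+\|_{L^{p_1}(B)}+k_0$.\qed

\begin{thebibliography}{99}

\bibitem{all} O.~Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex
viscosity solutions and state constraints}, J. Math. Pures Appl. 76
(1997), 265--288.

\bibitem{cabre} X.~Cabr\'e, \emph{Nondivergent elliptic equations on
manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50
(1997), 623--665.

\bibitem{cc} L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear
elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{cms} D.~Cordero-Erausquin, R.~J. McCann and
M.~Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a
la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{degiorgi} E.~De Giorgi, \emph{Sulla differenziabilit\`a e
l'analiticit\`a delle estremali degli integrali multipli regolari},
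Mem. Accad. Sci. Torino (3) 3 (1957), 25--43.

\bibitem{delarue} F.~Delarue, \emph{Krylov and Safonov estimates for
degenerate quasilinear elliptic PDEs}, J. Differential Equations 248
(2010), 924--946.

\bibitem{federer} H.~Federer, \emph{Geometric measure theory},
Springer, 1969.

\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{imbert} C.~Imbert, \emph{Alexandroff-Bakelman-Pucci estimate
and Harnack inequality for degenerate/singular fully non-linear
elliptic equations}, J. Differential Equations 250 (2011), 1553--1574;
arXiv:0903.1699.

\bibitem{is} C.~Imbert and L.~Silvestre, \emph{Estimates on elliptic
equations that hold only where the gradient is large}, J. Eur. Math.
Soc. 18 (2016), 1321--1338.

\bibitem{ks} N.~V. Krylov and M.~V. Safonov, \emph{A certain property
of solutions of parabolic equations with measurable coefficients}, Izv.
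Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{mooney15} C.~Mooney, \emph{Harnack inequality for degenerate
and singular elliptic equations with unbounded drift},
arXiv:1407.2874 (2014).

\bibitem{mooney19} C.~Mooney, \emph{A proof of the Krylov-Safonov
theorem without localization}, arXiv:1811.04914 (2018).

\bibitem{phan} T.~Phan, \emph{Estimates on fully nonlinear elliptic
equations with unrectifiable exceptional gradient sets},
arXiv:2610.12430 (2026).

\bibitem{savin} O.~Savin, \emph{Small perturbation solutions for
elliptic equations}, Comm. Partial Differential Equations 32 (2007),
557--578.

\bibitem{sen} A.~Sen, \emph{A global proof of the weak Harnack
inequality for parabolic equations in non-divergence form},
arXiv:2606.05063 (2026).

\bibitem{villani} C.~Villani, \emph{Optimal transport: old and new},
Springer, 2009.

\end{thebibliography}

\end{document}
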